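# A short proof of energy quantization for big and semipositive line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou proved that Donaldson's quantized energy converges to the Monge–Ampère energy for every bounded potential on a big and semipositive line bundle, twisted by $K_X$. We give a short proof that uses no geodesics, no positivity of direct images, no regularity or differentiability of envelopes, and no Bergman kernel expansion. We pass from smooth to bounded potentials by multiplying by one auxiliary section and applying Hadamard's determinant inequality. The proof allows any twist in place of $K_X$.

## 1. Introduction

Let $X$ be a connected complex projective manifold of dimension $n$. Let $L$ be a big line bundle with a smooth Hermitian metric of curvature $\theta\ge0$, so that $V:=\int_X\theta^n>0$. We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\theta_u=\theta+dd^cu$. The Monge–Ampère energy of a bounded $\theta$-psh function $u$ is
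$$
E(u)=\frac1{(n+1)V}\sum_{i=0}^n\int_X u\,\theta_u^i\wedge\theta^{n-i}.
$$

Fix a line bundle $F$ with a smooth Hermitian metric of curvature $\theta_F$, and a smooth volume form $\nu$. Put $H_k=H^0(X,kL+F)$ and $N_k=\dim H_k$. For a bounded measurable function $f$, define
$$
\|s\|_f^2=\int_X|s|^2e^{-kf}\,d\nu\quad(s\in H_k),\qquad
E_k(f)=-\frac1{kN_k}\log\frac{\det\|\cdot\|_f^2}{\det\|\cdot\|_0^2}.
$$
The determinants are Gram determinants in a common basis of $H_k$.

**Theorem.** *For every bounded $\theta$-psh function $u$, we have $\lim_{k\to\infty}E_k(u)=E(u)$.*

Taking $F=K_X$ with the metric $\nu^{-1}$ gives exactly the main theorem of Hou [Hou].

### Previous results

For ample $L$, the theorem is due to Donaldson [Don] for smooth Kähler potentials. Berman and Freixas i Montplet [BF] proved it for finite-energy potentials when $F=K_X$, and Darvas and Xia [DX] allowed any $F$; see also [DLR]. For big $L$ and continuous weights, Berman and Boucksom [BB] computed the limit of $E_k$, and Finski [Fin] extended their result to the distances $d_p$.

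For big and semipositive $L$ and arbitrary bounded potentials, Hou's proof is the only one I know. It refines the method of [BF] and uses Berman's local Morse inequality together with:

1. weak geodesics in a big class, and the theorem that $E$ is affine along them;
2. the Berndtsson–Păun theorem on positivity of direct images;
3. Berman's formula for the equilibrium measure, which rests on the $C^{1,1}$ regularity of psh envelopes;
4. the Berman–Boucksom differentiability theorem for the energy of an envelope;
5. Bergman kernel asymptotics for an ample bundle, which give a comparison theorem for twisted Bergman kernels.

### What is new

The proof below uses none of 1–5, and it includes the short proof of the local Morse inequality. Its inputs are the classical facts listed in §2. The only $L^2$ existence theorem among them is extension from a single point for a fixed ample bundle.

The new step is Proposition 3, which compares $u$ directly with a smooth approximation $\varphi\ge u$. One section $\sigma$, of degree small compared with $k$, can be made exponentially small on the set where $\varphi$ is far from $u$. The norms $\|\cdot\|_u$ and $\|\cdot\|_\varphi$ are then close on the multiples of $\sigma$, and these multiples fill most of $H_k$.

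The canonical bundle plays no role, so the theorem also covers the untwisted spaces $H^0(X,kL)$. Hou's corollary on Bergman measures follows too, again without 1–5 (§6). Like [Hou], this paper does not treat unbounded finite-energy potentials.

Several ideas are borrowed. Combining the local Morse inequality with a count of total mass is Berman's method [Ber]. Lemma 2 is a form of the classical link between small capacity and small Chebyshev constant [AT, GZ]. Comparing norms on subspaces of small codimension is also the strategy of [Fin], where the subspaces come from ample subrings.

## 2. Notation and classical facts

Rescaling $\nu$ does not change $E_k$, so we assume $\nu(X)=1$. Fix a very ample line bundle $A$ with a metric whose curvature $\omega$ is Kähler. Replacing $A$ by a multiple, we assume
$$
\theta\le\omega/2,\qquad \theta_F\le\omega/2 .
$$

The functional $E_k$ is nondecreasing, and $E_k(f+c)=E_k(f)+c$ for constants $c$. Likewise $E(u+c)=E(u)+c$. If $(s_i)$ is an orthonormal basis for $\|\cdot\|_f$, the normalized Bergman measure
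$$
\beta_k(f)=\frac1{N_k}\sum_i|s_i|^2e^{-kf}\,\nu
$$
is a probability measure. Differentiating the Gram determinant in this basis gives, for bounded $f$ and $g$,
$$
\frac d{dt}E_k(f+tg)=\int_Xg\,d\beta_k(f+tg). \tag{1}
$$

We use the following facts. In them, $\alpha$ is any Kähler form.

**(a) Riemann–Roch** [Laz, 1.4.41 and 1.2.33]. Since $L$ is nef, $N_k=Vk^n/n!+o(k^n)$. On a fixed smooth divisor $D$, we have $h^0(D,kL+F)=O(k^{n-1})$.

**(b) Regularization** (Demailly; see [BK]). Every $\alpha$-psh function is the decreasing limit of smooth $\alpha$-psh functions.

**(c) Mean value bound** [GZ, Prop. 1.7]. There is a constant $C_0$ such that $\sup_Xv\le\int_Xv\,d\nu+C_0$ for every $\omega$-psh function $v$.

**(d) Bedford–Taylor theory** [BT], [GZ, §§2 and 4].

- *Continuity.* If bounded $\alpha$-psh functions $\varphi_j$ decrease to a bounded function $u$, then $\alpha_{\varphi_j}^i\to\alpha_u^i$ and $\varphi_j\alpha_{\varphi_j}^i\to u\,\alpha_u^i$ weakly.
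- *Comparison principle.* If $u,\psi$ are bounded and $\omega$-psh, then $\int_{\{u<\psi\}}\omega_\psi^n\le\int_{\{u<\psi\}}\omega_u^n$.
- *Extremal functions.* Let $Q\subset X$ be compact with nonempty interior. Let $v_Q$ be the upper semicontinuous regularization of $\sup\{v: v\text{ is }\omega\text{-psh},\ v|_Q\le0\}$. Then $v_Q$ is bounded, nonnegative and $\omega$-psh. It vanishes $\nu$-almost everywhere on $Q$, and $\int_Q\omega_{v_Q}^n=\int_X\omega^n$.

**(e) Ohsawa–Takegoshi extension from a point** [OT]. There are constants $p_0,C_1$ with the following property. For every bounded $\omega$-psh function $v$, every $x\in X$ and every $p\ge p_0$, there is a nonzero $\sigma\in H^0(X,pA)$ with
$$
\int_X|\sigma|^2e^{-pv/2}\,d\nu\le C_1|\sigma(x)|^2e^{-pv(x)/2}.
$$
This is [DLR, Thm. 2.11] applied to $v/2$, which satisfies $\omega_{v/2}\ge\omega/2$.

## 3. The local Morse inequality

**Lemma 1** (Berman [Ber]). *Let $f$ be smooth, and let $\gamma$ be a Kähler form with $\theta_f\le\gamma$. Then $\beta_k(f)\le(1+o(1))\,\gamma^n/V$, uniformly on $X$.*

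*Proof.* Choose coordinates $z$ centered at $x\in X$ in which $\gamma$ agrees at $x$ with $\gamma_0:=dd^c|z|^2$. Choose a local frame $e_L$ that absorbs the pluriharmonic part of the second-order Taylor polynomial of the weight. Then $|e_L|^2e^{-f}=e^{-\Phi}$, where
$$
\Phi(0)=0,\qquad\Phi(z)\le|z|^2+C|z|^3 .
$$
Choose a frame $e_F$ with $|e_F|^2\nu=(1+O(|z|))\gamma_0^n$. By compactness, the constants and the size of the chart can be taken independent of $x$.

Write $s\in H_k$ locally as $a(z)\,e_L^k\otimes e_F$. On the ball $|z|<k^{-2/5}$ we have $k|z|^3\le k^{-1/5}$. The submean inequality on spheres therefore gives
$$
\|s\|_f^2\ge(1-o(1))\,|a(0)|^2\int_{|z|<k^{-2/5}}e^{-k|z|^2}\gamma_0^n=(1-o(1))\,|a(0)|^2\,\frac{n!}{k^n}.
$$
At $x$ we have $|s|^2e^{-kf}\nu=|a(0)|^2\gamma^n$. Also, $\sum_i|s_i(x)|^2$ is the maximum of $|s(x)|^2$ over $\|s\|_f=1$. Hence $N_k\beta_k(f)\le(1+o(1))\,k^n\gamma^n/n!$, and (a) finishes the proof. ∎

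## 4. From smooth to bounded weights

In this section, $\varphi_j$ are smooth $\omega$-psh functions decreasing to a bounded function $u$. After adding a constant, we may assume $0\le u\le\varphi_j\le M$ for some $M$.

**Lemma 2.** *Fix $\delta,R>0$ and put $G_j=\{u<\varphi_j-2\delta\}$. There is $j_0$ such that, for all $j\ge j_0$ and $p\ge p_0$, some $\sigma\in H^0(X,pA)$ satisfies*
$$
\sup_X|\sigma|=1,\qquad\int_{G_j}|\sigma|^2\,d\nu\le(C_1+1)\,e^{-Rp}.
$$

*Proof.* Put $\lambda=\delta/(M+2R+\delta)$. The sets $\{u<\varphi_j-\delta\}$ decrease to the empty set. So we can choose $j_0$ such that
$$
\int_{\{u<\varphi_j-\delta\}}\omega_u^n<\lambda^n\int_X\omega^n\qquad\text{for }j\ge j_0. \tag{2}
$$
Fix $j\ge j_0$ and $p\ge p_0$. The set $G_j$ is open, and we may assume it is nonempty. Choose a compact set $Q\subset G_j$ with nonempty interior and $\nu(G_j\setminus Q)\le e^{-Rp}$. Let $v=v_Q$.

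We claim that $v(x)>2R$ at some point $x$. Otherwise $0\le v\le2R$, and the $\omega$-psh function
$$
\psi=(1-\lambda)\varphi_j+\lambda(v-2R)-\delta
$$
satisfies $\varphi_j-2\delta\le\psi\le\varphi_j-\delta$. Thus $Q\subset\{u<\psi\}\subset\{u<\varphi_j-\delta\}$. Since $\omega_\psi^n\ge\lambda^n\omega_v^n$, the comparison principle gives
$$
\lambda^n\int_X\omega^n=\lambda^n\int_Q\omega_v^n\le\int_{\{u<\psi\}}\omega_\psi^n\le\int_{\{u<\varphi_j-\delta\}}\omega_u^n .
$$
This contradicts (2) and proves the claim.

Apply (e) to $v$ at $x$, and scale $\sigma$ so that $\sup_X|\sigma|=1$. Since $v=0$ almost everywhere on $Q$, we get $\int_Q|\sigma|^2d\nu\le C_1e^{-Rp}$. The set $G_j\setminus Q$ contributes at most $e^{-Rp}$. ∎

**Proposition 3.** $\displaystyle\lim_{j\to\infty}\ \limsup_{k\to\infty}\,\bigl|E_k(\varphi_j)-E_k(u)\bigr|=0.$

*Proof.* Fix $\delta\in(0,1)$, put $R=(M+2C_0)/\delta$, and fix $j\ge j_0$ as in Lemma 2. For large $k$, let $p=\lceil\delta k\rceil$, so that $p_0\le p\le k$. Take the section $\sigma$ of Lemma 2 and put
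$$
W=\sigma\cdot H^0(X,kL+F-pA)\subset H_k .
$$

*Step 1: $W$ has small codimension.* Fix a smooth divisor $D\in|A|$. The restriction sequences for $D$ give
$$
\operatorname{codim}W=N_k-h^0(X,kL+F-pA)\le\sum_{i=0}^{p-1}h^0(D,kL+F-iA)\le p\,h^0(D,kL+F).
$$
For the last inequality, multiply by the $i$-th power of a general section of $A$. By (a), $\operatorname{codim}W\le C_2\delta N_k$ for large $k$, with $C_2$ independent of $\delta$ and $j$.

*Step 2: the two norms are close on $W$.* Let $s=\sigma\tau\in W$ be nonzero. The bundles $pA$ and $kL+F-pA$ have curvature at most $k\omega$. So $\frac1k\log|\sigma|^2$ and $\frac1k\log|\tau|^2$ are $\omega$-psh. Jensen's inequality, (c) and $\sup_X|\sigma|=1$ give
$$
\log\|s\|_0^2\ge\int_X\log|\sigma|^2\,d\nu+\int_X\log|\tau|^2\,d\nu\ge\log\sup_X|\tau|^2-2C_0k .
$$
Since $Rp\ge(M+2C_0)k$ and $\varphi_j\le M$, it follows that
$$
\int_{G_j}|s|^2\,d\nu\le\sup_X|\tau|^2\int_{G_j}|\sigma|^2\,d\nu\le(C_1+1)\,e^{-Mk}\|s\|_0^2\le(C_1+1)\,\|s\|_{\varphi_j}^2 .
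$$
We have $u\ge0$ on $G_j$ and $u\ge\varphi_j-2\delta$ off $G_j$. Therefore
$$
\|s\|_u^2\le\bigl(C_1+1+e^{2\delta k}\bigr)\,\|s\|_{\varphi_j}^2\qquad(s\in W). \tag{3}
$$

*Step 3: determinants.* Extend a $\|\cdot\|_{\varphi_j}$-orthonormal basis of $W$ to a $\|\cdot\|_{\varphi_j}$-orthonormal basis $(s_i)$ of $H_k$. The vectors in $W$ satisfy (3), and the others satisfy $\|s_i\|_u^2\le e^{Mk}$. By Hadamard's inequality, a Gram determinant is at most the product of its diagonal entries. Hence
$$
0\le E_k(\varphi_j)-E_k(u)\le\frac1{kN_k}\sum_i\log\|s_i\|_u^2\le\frac1k\log\bigl(C_1+1+e^{2\delta k}\bigr)+MC_2\delta .
$$
The right side tends to $(2+MC_2)\delta$ as $k\to\infty$. This holds for every $j\ge j_0$, and $\delta$ is arbitrary. ∎

## 5. Proof of the theorem

After adding a constant, we may assume $0\le u\le M-1$ for some $M$. Fix $\varepsilon\in(0,\frac12]$. Put $\alpha=\theta+\varepsilon\omega$ and $V_\varepsilon=\int_X\alpha^n\ge V$. For bounded $\alpha$-psh functions $f$, put
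$$
I_\varepsilon(f)=\frac1{(n+1)V}\sum_{i=0}^n\int_Xf\,\alpha_f^i\wedge\alpha^{n-i}=\frac1V\int_0^1\!\!\int_Xf\,\alpha_{tf}^n\,dt .
$$
The second equality follows by expanding $\alpha_{tf}=t\alpha_f+(1-t)\alpha$.

By (b), there are smooth $(\theta+\frac\varepsilon2\omega)$-psh functions $\varphi_j$ decreasing to $u$. They are also $\omega$-psh. The compact sets $\{\varphi_j\ge M\}$ decrease to the empty set, so we may assume $0\le\varphi_j\le M$.

Fix $j$ and write $\varphi=\varphi_j$. For $0\le t\le1$, the form $\alpha_{t\varphi}$ is Kähler and dominates $\theta_{t\varphi}$. Lemma 1 gives
$$
\beta_k(t\varphi)\le(1+o(1))\,\alpha_{t\varphi}^n/V. \tag{4}
$$
By (1), and because $\beta_k$ has mass one,
$$
E_k(\varphi)=\int_0^1\!\!\int_X\varphi\,d\beta_k(t\varphi)\,dt,\qquad M-E_k(\varphi)=\int_0^1\!\!\int_X(M-\varphi)\,d\beta_k(t\varphi)\,dt .
$$
Both $\varphi$ and $M-\varphi$ take values in $[0,M]$. So (4) and Fatou's lemma in $t$ give
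$$
\limsup_kE_k(\varphi)\le I_\varepsilon(\varphi),\qquad\limsup_k\bigl(M-E_k(\varphi)\bigr)\le M\,\frac{V_\varepsilon}V-I_\varepsilon(\varphi).
$$
Together these yield
$$
\limsup_k\bigl|E_k(\varphi_j)-I_\varepsilon(\varphi_j)\bigr|\le M\Bigl(\frac{V_\varepsilon}V-1\Bigr).
$$

Now let $j\to\infty$. By (d), $I_\varepsilon(\varphi_j)\to I_\varepsilon(u)$. Proposition 3 then gives
$$
\limsup_k\bigl|E_k(u)-I_\varepsilon(u)\bigr|\le M\Bigl(\frac{V_\varepsilon}V-1\Bigr).
$$
Finally, $I_\varepsilon(u)$ and $V_\varepsilon$ are polynomials in $\varepsilon$ with constant terms $E(u)$ and $V$. Letting $\varepsilon\to0$ proves the theorem. ∎

## 6. Bergman measures

For $F=K_X$, the following is Hou's corollary; for ample $L$, see also [BD]. We use concavity as in [BBWN], but Proposition 3 takes the place of the differentiability theorem.

**Corollary.** *For every bounded $\theta$-psh function $u$, the measures $\beta_k(u)$ converge weakly to $\theta_u^n/V$.*

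*Proof.* All these measures have mass one. So it suffices to show that $\limsup_k\int g\,d\beta_k(u)\le V^{-1}\int g\,\theta_u^n$ for every smooth $g\ge0$. Scale $g$ so that $-\omega/2\le dd^cg\le\omega/2$, and take $\varepsilon,\alpha,\varphi_j$ as in §5.

For $0\le t\le\varepsilon$ we have $\theta_{\varphi_j-tg}\le\alpha_{\varphi_j}$. By (1), Lemma 1 and Fatou's lemma,
$$
\limsup_k\bigl(E_k(\varphi_j)-E_k(\varphi_j-\varepsilon g)\bigr)\le\frac\varepsilon V\int_Xg\,\alpha_{\varphi_j}^n .
$$
Both $\varphi_j$ and $\varphi_j-\varepsilon g$ are $\omega$-psh. By Proposition 3 and (d), the same inequality holds with $u$ in place of $\varphi_j$.

The functional $E_k$ is concave. This follows from Hölder's inequality and the identity, for a fixed basis $(s_i)$,
$$
\det\|\cdot\|_f^2=\frac1{N_k!}\int_{X^{N_k}}|\det(s_i(x_l))|^2\,e^{-k\sum_lf(x_l)}\,d\nu^{\otimes N_k}.
$$
Hence, by (1),
$$
\limsup_k\int_Xg\,d\beta_k(u)\le\limsup_k\frac{E_k(u)-E_k(u-\varepsilon g)}\varepsilon\le\frac1V\int_Xg\,(\theta_u+\varepsilon\omega)^n .
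$$
Let $\varepsilon\to0$. ∎
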